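# Diophantine tuples below the logarithmic barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_k(n)$ be the largest size of a set of positive integers such that $ab+n$ is a $k$-th power for all distinct elements $a,b$. We prove that $M_k(n)\ll\log|n|/\log\log|n|$, uniformly in $k\ge2$. The previous bound was $O_k(\log|n|)$. We obtain the same improvement for the Erdős–Moser problem on pairwise sums that are squares. We also bound $M_2(n)$ polynomially in the number of distinct prime factors of $n$, show that $M_2(n)$ is bounded on average, and prove that $M_2(\pm p)\le37$ for primes $p$. Finally, if $ab+1$ is a square for all $a\in A$ and $b\in B$, we show that $\min(|A|,|B|)$ is absolutely bounded.

## 1. Introduction

Let $k\ge2$ and $n\ne0$ be integers. A set of positive integers has *property $D_k(n)$* if $ab+n$ is the $k$-th power of a nonnegative integer for all distinct $a,b$ in the set. Let $M_k(n)$ be the largest size of such a set.

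A pair $(A,B)$ of sets of positive integers has *property $BD_k(n)$* if the same condition holds for all $a\in A$ and $b\in B$. By splitting a tuple in half, any bound for $\min(|A|,|B|)$ gives one for $M_k(n)$.

The central problem is to bound $M_k(n)$, which is expected to be $O(1)$. Diophantine sets over finite fields, as studied by Kim, Yip and Yoo [KYY1, KYY2], are the local models of this problem. Through the larger sieve, square-root bounds modulo primes give logarithmic bounds over $\mathbb Z$.

### Previous results

* Dujella [D1, D2] proved $M_2(n)\ll\log|n|$ for $|n|\ge2$. After work of Becker and Murty [BM], the record is Yip's $M_2(n)\le(2+o(1))\log|n|$ [Y1]. For general $k$ the record is $M_k(n)\ll_k\log|n|$ [KYY2, Y2]; see [D3, TY] for recent accounts. Smaller orders of magnitude were known only conditionally, for example under the Paley graph conjecture [GM].
* Dujella and Luca [DL] proved $M_2(\pm p)<3\cdot2^{168}$ for primes $p$. For squarefree $n$ they bounded $M_2(n)$ in terms of the number $\omega(n)$ of distinct prime factors. Dujella [D3] recently proved $M_2(\pm p)\le2^{121}$ and $M_2(\pm p^r)\ll r$.
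* It was open whether $\min(|A|,|B|)$ is bounded for pairs with property $BD_2(1)$ or $BD_2(-1)$; see [CY, §2.2].
* Erdős and Moser asked how large a set can be if its pairwise sums are squares. For subsets of $[1,N]$, Rivat, Sárközy and Stewart [RSS] proved the bound $O(\log N)$. Gyarmati [G] proved $\min(|A|,|B|)\ll_k\log N$ when $A+B$ consists of $k$-th powers up to $N$; see also [EW].

### New results

All implied constants from now on are absolute.

**Theorem 1.** *Let $N=\max(|n|,16)$. If $(A,B)$ has property $BD_k(n)$, then $\min(|A|,|B|)\ll\log N/\log\log N$. In particular,*
$$M_k(n)\ll\frac{\log N}{\log\log N}.$$

**Theorem 2.** *If $(A,B)$ has property $BD_2(n)$, then $\min(|A|,|B|)\ll(1+\omega(n))^4$.*

This settles the question for $BD_2(\pm1)$. It also gives $M_2(\pm p^r)\ll1$, uniformly in $p$ and $r$.

**Theorem 3.** *Let $p$ be a prime with $v_p(n)$ odd, and put $u=\log|n|/\log p$. Then $M_2(n)\ll u$. If $p>2\lceil6u\rceil+4$, then $M_2(n)\le2\lceil6u\rceil+25$. Consequently:*

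1. *$M_2(\pm p)\le37$ for every prime $p$;*
2. *$M_2(n)\ll\omega(n)$ for squarefree $n\ne\pm1$;*
3. *$\sum_{1\le|n|\le X}M_2(n)\ll X$.*

The main ingredient is a theorem about matrices. Call an $m\times m$ rational matrix $M$ of rank two *nondegenerate* if no entry and no $2\times2$ minor is zero. Its *cross-ratios* are
$$\rho(i,j;b,c)=\frac{M_{ib}M_{jc}}{M_{ic}M_{jb}}\qquad(i\ne j,\ b\ne c).$$
Write $h$ for the logarithmic Weil height.

**Theorem 4.** *Let $k\ge2$ and $H\ge3$. Suppose that the entries of a nondegenerate $m\times m$ matrix are $k$-th powers of rationals, and that all its cross-ratios have height at most $H$. Then $m\ll H/\log H$.*

**Corollary 5.** *Let $N\ge16$. Each of the following is $O(\log N/\log\log N)$:*

1. *$\min(|A|,|B|)$, if $A,B\subseteq\{1,\dots,N\}$ and $A+B$ consists of $k$-th powers;*
2. *$|A|$, if $A\subseteq\{1,\dots,N\}$ and all sums of two distinct elements are $k$-th powers;*
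3. *$|A|$, if $A$ is a set of rationals of height at most $\log N$ and $ab+1$ is a rational square for all distinct $a,b\in A$.*

The conjecture that $M_k(n)$ is bounded remains open.

### Method

For squares, any four rows of $M$ define an elliptic curve, and the columns give rational points on it. Positivity of the canonical height bounds the eigenvalues of an associated matrix from above. Averaging over the four rows gives a second positivity property, which bounds the third spectral moment from below. Together these force the numerator of $\rho-1$ to have $\gg m$ prime factors, for a typical cross-ratio $\rho$ of height comparable to $H$. But such a number has only $O(H/\log H)$ prime factors.

Repulsion of points through canonical heights goes back to Mumford [Mu], and was combined with congruences by Helfgott and Venkatesh [HV]. Fourier positivity of local heights was used by Hindry and Silverman [HS]. Section 5 uses an interpolation determinant in the style of Bombieri and Pila [BP], whose $2\times2$ case occurs in [DL]. It also uses the Thue–Siegel method with a Wronskian zero estimate, as in [Bo].

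## 2. Preliminaries

The letter $v$ denotes a place of $\mathbb Q$. Put $\epsilon_v=1$ for $v\in\{2,\infty\}$ and $\epsilon_v=0$ otherwise. The constants $C_0,C_1,\dots$ are absolute, and $\mathbb E$ denotes a uniform average. For rational $x\ne1$ put $\ell_v(x)=\log^+(1/|x-1|_v)$. Then
$$\sum_v\ell_v(x)=h(x-1)=h(x)+O(1).\tag{1}$$

A nondegenerate matrix has entries $\det(\mathbf u_i,\mathbf v_b)$ for $2m$ pairwise nonproportional vectors in $\mathbb Q^2$. In suitable coordinates, therefore,
$$M_{ib}=\alpha_i\alpha'_b(y_b-z_i),$$
where the *row points* $z_i$ and *column points* $y_b$ are $2m$ distinct rationals. We have
$$\rho(i,j;b,c)-1=\frac{(z_i-z_j)(y_b-y_c)}{(y_c-z_i)(y_b-z_j)}.\tag{2}$$
Applying a Möbius transformation to all the points preserves the cross-ratios. If we normalize $z_i=0$, $y_b=\infty$, $y_c=1$, then
$$z_j=1-\rho(i,j;b,c),\qquad y_d=\frac{z_j}{1-\rho(i,j;b,d)}\qquad(j\ne i,\ d\ne b).\tag{3}$$

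*Proof of Corollary 5 from Theorem 4.* The matrices $(a+b)$ and $(ab+n)$ have rank two. Their $2\times2$ minors are $-(a-a')(b-b')$ and $n(a-a')(b-b')$ respectively. The second matrix has at most one zero in each row. Keep half of its rows and delete the columns in which those rows vanish. Theorem 4 now applies with $H\ll\log N$. ∎

We remove zero entries in this way without further comment.

## 3. Theorem 4 for squares

Let $M_{ib}=x_{ib}^2$ with $x_{ib}>0$, and suppose all cross-ratios have height at most $H$.

### 3.1. An eigenvalue bound

**Lemma 6.** *Let $E:Y^2=d(X-e_1)(X-e_2)(X-e_3)$ be an elliptic curve with $d,e_i\in\mathbb Q$. For $P\ne O$ put*
$$h_E(P)=\tfrac12h\big(X(P)-e_1:X(P)-e_2:X(P)-e_3\big).$$
*There are $c_E\ge0$ and $\beta:E(\mathbb Q)\to\mathbb R$ such that the canonical height satisfies*
$$\hat h(P)=h_E(P)+\beta(P)-c_E+O(1)\qquad(P\ne O).$$
*Moreover, $|\beta|\ll1+h(j_E)$, and the kernel $\beta(P-Q)-\beta(P+Q)$ is positive semidefinite.*

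*Proof.* We use the decomposition $\hat h=\sum_v\lambda_v$ into Néron functions. These are independent of the Weierstrass equation and invariant under field extension [Si, VI.1.1, VI.2.1]. The same invariance holds for
$$\mu_v(P)=\frac12\log\frac{\max_i|X(P)-e_i|_v}{\max_{i,j}|e_i-e_j|_v},$$
where in any equation the $e_i$ denote the abscissae of the points of order two. We have $\sum_v\mu_v=h_E-c_E$ with $c_E\ge0$.

If $v=\infty$ or $|j_E|_v>1$, take a Tate uniformization $u\bmod q^{\mathbb Z}$ over a finite extension of $\mathbb Q_v$. At infinity choose $|q|\le e^{-\pi\sqrt3}$. Put
$$\beta_v(P)=\frac12\mathbf B_2\!\left(\frac{\log|u|_v}{\log|q|_v}\right)\log\frac1{|q|_v},\qquad \mathbf B_2(t)=\sum_{r\ge1}\frac{\cos2\pi rt}{\pi^2r^2}.$$
At all other places put $\beta_v=0$, and let $\beta=\sum_v\beta_v$.

The argument of $\mathbf B_2$ is a homomorphism to $\mathbb R/\mathbb Z$, and $\cos(x-y)-\cos(x+y)=2\sin x\sin y$. This gives positive semidefiniteness. The bound for $\beta$ follows from $\log(1/|q|_v)=\log^+|j_E|_v+O(\epsilon_v)$. It remains to prove $\lambda_v=\mu_v+\beta_v+O(\epsilon_v)$.

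Let $v$ be finite. Take a minimal equation over an extension where the reduction is good or split multiplicative. By [Si, VI.4.1, VI.4.2],
$$\lambda_v=\tfrac12\log^+|X|_v+\beta_v.$$
The numbers $4e_i$ are integral. One of $\Delta=16\prod_{i<j}(e_i-e_j)^2$ and $c_4=8\sum_{i<j}(e_i-e_j)^2$ is a unit, so $\max|e_i-e_j|_v\ge1$. Hence $\mu_v=\frac12\log^+|X|_v+O(\epsilon_v)$, as required.

Let $v=\infty$. All the functions are even, so assume $|q|^{1/2}\le|u|\le1$. By [Si, VI.3.4],
$$\lambda_\infty=\beta_\infty-\log|1-u|-\sum_{r\ge1}\log|(1-q^ru)(1-q^r/u)|,$$
and the last sum is $O(1)$. Up to an affine change, $X=\sum_{r\in\mathbb Z}q^ru/(1-q^ru)^2$. This differs from $u/(1-u)^2$ by less than $0.081$. Taking $u=-1,\pm q^{1/2}$ gives $|e_i|\ll1$ and $\max|e_i-e_j|>0.01$. Thus
$$\mu_\infty=\tfrac12\log^+|X|+O(1)=-\log|1-u|+O(1).\qquad∎$$

For a quadruple $t=(t_1,\dots,t_4)$ of distinct positive rationals, put
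$$U(t)=(t_2t_3+t_1t_4,\ t_1t_3+t_2t_4,\ t_1t_2+t_3t_4).$$
Define $V(t)$ in the same way with minus signs. Heights of these vectors are projective heights.

For columns $b\ne c$ put $t_i^{bc}=x_{ib}/x_{ic}$, so that $(t_i^{bc}/t_j^{bc})^2=\rho(i,j;b,c)$. For an ordered quadruple $I$ of distinct rows, write $t_I^{bc}=(t_i^{bc})_{i\in I}$.

**Lemma 7.** *The symmetric matrix with zero diagonal and off-diagonal entries*
$$\widetilde G_I(b,c)=h(U(t_I^{bc}))-h(V(t_I^{bc}))$$
*has largest eigenvalue $O(H+m)$.*

*Proof.* Say $I=(1,2,3,4)$. Put $X_b=1/(y_b-z_4)$, and $e_i=1/(z_i-z_4)$ for $i\le3$. Then $M_{ib}/M_{4b}=d_i(X_b-e_i)$ with $d_i$ independent of $b$. Hence
$$P_b=(X_b,Y_b),\qquad Y_b=x_{1b}x_{2b}x_{3b}/x_{4b}^3,$$
is a rational point on $E:Y^2=d\prod(X-e_i)$, where $d=d_1d_2d_3$.

Fix $b\ne c$ and put $\tau_i=t_i^{bc}/t_4^{bc}$. Then $X_b-e_i=\tau_i^2(X_c-e_i)$ and $Y_b=\tau_1\tau_2\tau_3Y_c$. The line through $P_b$ and $-P_c$ is
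$$Y=L(X)=\frac{Y_b(X-X_c)+Y_c(X-X_b)}{X_b-X_c}.$$
It satisfies
$$d\prod(X-e_i)-L(X)^2=d(X-X_b)(X-X_c)\big(X-X(P_b-P_c)\big).$$
Setting $X=e_1$ gives
$$X(P_b-P_c)-e_1=\frac{Y_c^2}{d(X_b-X_c)^2}(\tau_2\tau_3+\tau_1)^2,$$
and similarly for $e_2,e_3$. Thus $h_E(P_b-P_c)=h(U)$. Replacing $P_c$ by $-P_c$ gives $h_E(P_b+P_c)=h(V)$.

Both heights are $O(H)$, since $h(\tau_i)\le H$. The invariant $j_E$ is a fixed rational function of the classical cross-ratio of $z_1,\dots,z_4$. These four points are Möbius equivalent to $\tau_1^2,\tau_2^2,\tau_3^2,1$, so $h(j_E)\ll H$. Lemma 6 and the parallelogram law now give $\hat h(P_b)\ll H$.

Normalize the height pairing by $\langle P,P\rangle=\hat h(P)$. The matrix
$$\Gamma(b,c)=4\langle P_b,P_c\rangle+\beta(P_b-P_c)-\beta(P_b+P_c)$$
is positive semidefinite and has diagonal entries $O(H)$. By Lemma 6, $\widetilde G_I$ differs from $\operatorname{diag}(\Gamma)-\Gamma$ by $O(1)$ in each entry. This proves the lemma. ∎

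### 3.2. The entries as integrals of products

For each place $v$ we define a family of functions $f:\mathbb Q_{>0}\to\{0,\pm1\}$, with a positive measure $\nu_v$ on it.

* For $v=p$, take each integer $r\ge1$ ($r\ge2$ if $p=2$) and each coset of $\pm(1+p^r\mathbb Z_p)$ in $\mathbb Q_p^\times$. Choose a representative $\tau$. Let $f=\pm1$ on $\pm\tau(1+p^r\mathbb Z_p)$ and $f=0$ elsewhere. Give this function mass $\log p$.
* For $v=\infty$, let $f(t)$ be the indicator of $\log t\in[z,z+r]$, where $z\in\mathbb R$ and $0<r<1$. Use the measure $dz\,dr/r^2$.

Put
$$\kappa_v(t)=\int f(t_1)f(t_2)f(t_3)f(t_4)\,d\nu_v(f),\qquad \delta_v(t)=\min_{i\ne j}\ell_v(t_i^2/t_j^2).$$

**Lemma 8.** *With $\|\cdot\|_v$ denoting the maximum norm:*

(a) $\int|f(t_i)f(t_j)|\,d\nu_v=\ell_v(t_i^2/t_j^2)+O(\epsilon_v)$ *for* $i\ne j$;

(b) $|\kappa_v|=\delta_v+O(\epsilon_v)$;

(c) $\log(\|U\|_v/\|V\|_v)=\kappa_v+O(\epsilon_v)$.

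*Proof.* For odd $p$, we have $x\in\pm(1+p^r\mathbb Z_p)$ exactly when $x^2\in1+p^r\mathbb Z_p$. For $p=2$ the latter condition becomes $x^2\in1+2^{r+1}\mathbb Z_2$. When all four $t_i$ lie in one coset, the sign $\prod f(t_i)$ does not depend on $r$. This proves (a) and (b) at finite places.

At infinity, let $d$ be the diameter of the relevant set of numbers $\log t_i$. The integral is $\int_d^1(r-d)r^{-2}dr$ if $d<1$, and zero otherwise. This is $\log^+(1/d)+O(1)$, which proves (a) and (b).

In the proof of (c), every $\ll$ and $\asymp$ holds with constant $1$ when $v$ is an odd prime. Put $T=\max_{i<j}|t_it_j|_v$. Then $\max(\|U\|_v,\|V\|_v)\asymp T$.

Suppose $\theta=\|V\|_v/T$ is small; for odd $p$ this just means $\theta<1$. If, say, $T=|t_1t_2|_v$, then $|t_3t_4|_v\asymp T$. So $|t_1t_2t_3t_4|_v\asymp T^2$, and all six products $t_it_j$ have size $\asymp T$. The ratios
$$\frac{t_1t_2}{t_3t_4},\qquad\frac{t_1t_3}{t_2t_4},\qquad\frac{t_1t_4}{t_2t_3}$$
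are therefore at distance $\ll\theta$ from $1$. Each $t_i^2/t_j^2$ is a product of two of these ratios or their inverses. Hence $\log(1/\theta)\le\delta_v+O(\epsilon_v)$. The same argument applies to $U$. In all cases, then,
$$\big|\log(\|U\|_v/\|V\|_v)\big|\le\delta_v+O(\epsilon_v).$$

Together with (b), this proves (c) if $\delta_v\le C\epsilon_v$, for any fixed $C$. Otherwise, with $C$ large, there are signs $\sigma_i$ such that $|t_i/t_4-\sigma_i|_v\ll e^{-\delta_v}$, and $\kappa_v$ has sign $\sigma_1\sigma_2\sigma_3$. If this sign is positive, then $\|V\|_v\ll e^{-\delta_v}T$. If it is negative, then $\|U\|_v\ll e^{-\delta_v}T$. In both cases (c) follows. ∎

### 3.3. The main estimate

**Proposition 9.** *If $7\le m\le H$, then, averaging over all cross-ratios,*
$$\mathbb E\sum_v\ell_v(\rho)^2\ll H^2/m.$$

*Proof.* Let $G_I$ be the symmetric matrix with zero diagonal and entries $G_I(b,c)=\sum_v\kappa_v(t_I^{bc})$. By Lemma 8(c), it differs from $\widetilde G_I$ by $O(1)$ in each entry. By Lemma 7, its eigenvalues are at most $\Lambda=CH$ for an absolute constant $C\ge1$.

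*Step 1: averaging over the rows.* Let $g$ be a function from the rows to $\{0,\pm1\}$, with sum $\sigma$ and support of size $s$. Then
$$\sum_I\prod_{i\in I}g(i)\ge-6s(s-1)=-6\sum_{i\ne j}|g(i)g(j)|.\tag{4}$$
Indeed, the left side vanishes if $s\le3$. Otherwise Newton's identities show that it equals
$$\sigma^4-(6s-8)\sigma^2+3s^2-6s\ \ge\ -6s^2+18s-16\ \ge\ -6s(s-1).$$

Put $\nu=\sum_v\nu_v$. By (1) and Lemma 8(a),
$$\int|f(t_i^{bc})f(t_j^{bc})|\,d\nu\ll H\qquad(i\ne j).$$
For distinct columns $b,c,d$, apply (4) to $g(i)=f(t_i^{bc})f'(t_i^{cd})f''(t_i^{db})$ and integrate over $f,f',f''$. Since there are $\asymp m^4$ quadruples $I$, we obtain
$$\mathbb E_I\,G_I(b,c)G_I(c,d)G_I(d,b)\ge-O(H^3/m^2).$$
Summing over $b,c,d$ gives
$$\mathbb E_I\operatorname{tr}G_I^3\ge-O(mH^3).\tag{5}$$
Similarly, take $g(i)=f(t_i^{bc})f'(t_i^{bc})$ and integrate over $f,f'$ belonging to different places. This gives
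$$\mathbb E_I\Big(G_I(b,c)^2-\sum_v\kappa_v(t_I^{bc})^2\Big)\ge-O(H^2/m^2).\tag{6}$$

*Step 2: the second moment.* Every eigenvalue $\mu$ of $G_I$ satisfies
$$0\le(\Lambda-\mu)(\mu+2\Lambda)^2=4\Lambda^3-3\Lambda\mu^2-\mu^3.$$
Summing over eigenvalues and using (5), we get $\mathbb E_I\operatorname{tr}G_I^2\ll mH^2$. By (6) and Lemma 8(b),
$$\mathbb E_{I,\,b\ne c}\sum_v\delta_v(t_I^{bc})^2\ll H^2/m.\tag{7}$$

For a submatrix $M'$, let $\delta_v(M')$ be the minimum of $\ell_v$ over its cross-ratios. Then (7) bounds the mean of $\sum_v\delta_v(M')^2$ over $4\times2$ submatrices. By transposition, the same bound holds for $2\times4$ submatrices.

*Step 3: single cross-ratios.* Fix $v$, a cross-ratio $\rho=\rho(i,j;b,c)$, and a $7\times7$ submatrix containing these rows and columns. We claim that it contains a $4\times2$ or $2\times4$ submatrix $M'$ with
$$\ell_v(\rho)\le11\,\delta_v(M')+O(\epsilon_v).\tag{8}$$

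We may assume $\ell=\ell_v(\rho)>0$, and that $\ell$ is large if $v=\infty$. Normalize as in (3), so that $|z_j|_v=e^{-\ell}$. There are ten other row and column points. Hence there are $e^{-\ell}\le r<r'\le1$ with $r'/r\ge e^{\ell/11}$ such that no point has absolute value in $(r,r')$.

Call a point *inner* if its absolute value is at most $r$, and *outer* otherwise. Thus $z_i,z_j$ are inner and $y_b,y_c$ are outer. By (2), two inner rows and two outer columns have a cross-ratio $\rho'$ with
$$\ell_v(\rho')\ge\log(r'/r)-O(\epsilon_v).$$
The same holds for two outer rows and two inner columns.

If four rows are inner, use them with the columns $b,c$. If four columns are outer, use them with the rows $i,j$. Otherwise there are four outer rows and four inner columns, and we use these rows with two of these columns. This proves (8).

Square (8), bound $\delta_v(M')^2$ by the sum over the boundedly many possible $M'$, and sum over $v$. Averaging over $\rho$ and the $7\times7$ submatrix, and applying (7), finishes the proof. ∎

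### 3.4. Completion of the proof

Let $F(H)$ be the largest size of a nondegenerate matrix of squares with cross-ratios of height at most $H$; put $F(H)=1$ if there is none. It is finite, because the numbers $\rho(1,j;1,2)$ are distinct. We show that, for large $H$,
$$F(H)\le\max\{2F(H/4),\ C_1H/\log H\}.\tag{9}$$
Since $2(H/4)/\log(H/4)\le H/\log H$ for $H\ge16$, induction then gives $F(H)\ll H/\log H$.

Take such a matrix of size $m\ge7$, and put $\bar H=\mathbb E\,h(\rho)$. Choose $i\ne j$ and $b\ne c$ with
$$h(\rho(i,j;b,c))+\mathbb E_{j'\ne i}\,h(\rho(i,j';b,c))+\mathbb E_{d\ne b}\,h(\rho(i,j;b,d))\le3\bar H.$$
Normalize as in (3). By Markov's inequality, at least half of the row points and half of the column points have height $O(\bar H+1)$. They give a square submatrix of size at least $m/2$ whose cross-ratios have height at most $C_0(\bar H+1)$. If this is at most $H/4$, then $m\le2F(H/4)$.

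Otherwise $\bar H\gg H$. By averaging, choose a square submatrix of size $m'=\min(m,\lfloor H\rfloor)$ whose mean cross-ratio height is at least $\bar H$. By (1), a proportion $\gg1$ of its cross-ratios satisfy
$$S:=\sum_v\ell_v(\rho)\gg H.$$

A nonzero $\ell_p(\rho)$ is at least $\log p$. So at most $\sqrt S+1$ places have $0<\ell_v(\rho)<\frac12\log S$, and for large $S$ they contribute at most $S/2$ to the sum. Therefore
$$\sum_v\ell_v(\rho)^2\ge\tfrac14S\log S\gg H\log H.$$
Proposition 9 gives $H\log H\ll H^2/m'$, that is, $m'\ll H/\log H$. For large $H$ this forces $m'=m$. This proves (9), and hence Theorem 4 for all even $k$. ∎

## 4. Theorem 4 for odd exponents

We may assume that $k$ is an odd prime and that $m$ is large. Write $M_{ib}=x_{ib}^k$. Then $\rho=w^k$, where $w=x_{ib}x_{jc}/(x_{ic}x_{jb})$. Put $D_v=\ell_v(w)-\ell_v(\rho)/k$. By (1),
$$\sum_vD_v=O(1).\tag{10}$$

We have $D_\infty\ge0$: if $w>0$ then $|w-1|\le|w^k-1|$, and if $w<0$ both terms vanish. Also $D_k\ge0$, since $w^k\equiv1\pmod k$ implies $w\equiv1\pmod k$ and $v_k(w^k-1)=v_k(w-1)+1$.

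If $p\ne k$ and $w\equiv1\pmod p$, then $\ell_p(w)=\ell_p(\rho)$. If $p\not\equiv0,1\pmod k$, then $\rho\equiv1$ implies $w\equiv1\pmod p$, so
$$D_p\ge\tfrac23\ell_p(\rho).\tag{11}$$

**Blocks.** Fix a prime $p$. Each ball in $\mathbb Q_p$ determines two submatrices, which we call *blocks*. One consists of the rows inside the ball and the columns outside it. The other consists of the rows outside and the columns inside.

Counted with multiplicity, each quadruple $(i,j;b,c)$ lies in exactly $\ell_p(\rho)/\log p$ blocks. To see this, let $d$ be the $p$-adic distance between $\{z_i,z_j\}$ and $\{y_b,y_c\}$. By (2) and the ultrametric inequality,
$$\ell_p(\rho)=\log^+\frac d{|z_i-z_j|_p}+\log^+\frac d{|y_b-y_c|_p}.$$
The two terms, divided by $\log p$, count the balls that contain one pair and miss the other.

An $r\times s$ block contains $W=r(r-1)s(s-1)$ quadruples. Hence
$$\sum_{i\ne j,\ b\ne c}\ell_p(\rho)=\log p\sum_{\text{blocks}}W.\tag{12}$$

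**Primes $p\equiv1\pmod k$.** Formula (12) holds for $\ell_p(w)$ if $W$ is replaced by the number $W'$ of quadruples in the block with $w\equiv1\pmod p$.

Consider a block with $W>0$; by symmetry suppose $r\ge s$. For two fixed columns, the relation $w\equiv1\pmod p$ divides the rows into at most $k$ classes. By Cauchy–Schwarz,
$$W'\ge s(s-1)(r^2/k-r)\ge W/k-rs(s-1).$$
If $r\ge m/2$, the loss $rs(s-1)$ is $O(W/m)$. Otherwise the loss is at most $m^3$, while the other block of the same ball contains $\gg m^4$ quadruples. Summing over balls gives
$$\mathbb E\,D_p\ge-O\big(\mathbb E\,\ell_p(\rho)/m\big).$$
Combining this with (1), (10) and (11), we obtain
$$\sum_{p\not\equiv0,1\ (k)}\mathbb E\,\ell_p(\rho)\ll1+H/m.\tag{13}$$

**Small primes.** Let $p\le m/4$. Take a smallest ball containing more than half of the column points. Its complement and its $p$ maximal proper sub-balls partition $\mathbb Q_p$, and each part contains at most half of the column points.

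Suppose the parts contain $r_0,\dots,r_p$ row points. The corresponding blocks have
$$\sum W\gg m^2\sum_jr_j(r_j-1)\gg m^4/p.$$
So $\mathbb E\,\ell_p(\rho)\gg(\log p)/p$ by (12).

Uniformly in odd primes $k$,
$$\sum_{p\le y,\ p\not\equiv0,1\ (k)}\frac{\log p}p\ge\frac13\log y-O(1).$$
For bounded $k$ this follows from Mertens' theorem in progressions. For large $k$, the Brun–Titchmarsh inequality shows that the omitted primes contribute $O(1+(\log y)/k)$.

Thus (13) gives $\log m\ll1+H/m$, and so $m\ll H/\log H$. Theorem 4 is proved. ∎

## 5. Estimates at one place

In this section $(A,B)$ has property $BD_2(n)$. Write
$$ab+n=x_{ab}^2,\qquad\zeta_{ab}=-\frac n{4ab},\qquad\phi(X)=\sqrt{1-4X}=\sum_{r\ge0}\gamma_rX^r.$$
The coefficients $\gamma_r=-\binom{2r}r/(2r-1)$ are nonzero integers with $|\gamma_{r+1}|\le4|\gamma_r|$. Every prime power dividing $\gamma_r$ is at most $2r$. Whenever the series converges in $\mathbb Q_v$, we have $\phi(\zeta_{ab})^2=x_{ab}^2/(ab)$.

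**Lemma 10.** *Let $|A|=|B|=m\ge2$ and $L\ge\log(32m^3)$. Suppose that $h(\zeta_{ab})\le H$ and $|\zeta_{ab}|_v\le e^{-L}$ for all $a,b$, at one place $v$. Then $m\le C_2H/L$.*

*Proof.* Let $\Delta=\det(\phi(\zeta_{ab}))\in\mathbb Q_v$. Put $\mathbf a=(1/a)_{a\in A}$ and $\mathbf b=(-n/4b)_{b\in B}$. The Cauchy–Binet formula gives
$$\Delta=\operatorname{Vand}(\mathbf a)\operatorname{Vand}(\mathbf b)\sum_\mu s_\mu(\mathbf a)s_\mu(\mathbf b)\prod_{i=1}^m\gamma_{\mu_i+m-i}.\tag{14}$$
Here Vand is the Vandermonde determinant, $\mu$ runs over partitions with at most $m$ parts, and $s_\mu$ is the Schur polynomial.

The polynomial $s_\mu$ is a sum of at most $m^{|\mu|}$ monomials of degree $|\mu|$. Also $|\gamma_{r+j}/\gamma_r|_v\le(2m)^j$ for $r<m$. There are at most $2^j$ partitions of $j$. Relative to the term $\mu=\varnothing$, the other terms therefore have total size at most
$$\sum_{j\ge1}(4m^3e^{-L})^j\le1/7.$$
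Consequently
$$0<|\Delta|_v\le2(16e^{-L})^{m(m-1)/2}\le2e^{-Lm(m-1)/4}.$$

For suitable signs,
$$\Delta^2=\frac{\det(\pm x_{ab})^2}{\prod_{a\in A}a\prod_{b\in B}b}\in\mathbb Q.\tag{15}$$
At each place $w$, this has absolute value at most $\max_{a,b}|1-4\zeta_{ab}|_w^m$, with an extra factor $m!^2$ at infinity. Fix $a_1\in A$ and $b_1\in B$. Since $\zeta_{ab}=\zeta_{ab_1}\zeta_{a_1b}/\zeta_{a_1b_1}$, every term in the expansion of the determinant also satisfies
$$\prod_a\max(1,|\zeta_{a\pi(a)}|_w)\le\max(1,|\zeta_{a_1b_1}^{-1}|_w)^m\prod_a\max(1,|\zeta_{ab_1}|_w)\prod_b\max(1,|\zeta_{a_1b}|_w),$$
where $\pi:A\to B$ is a bijection. Using this termwise bound and summing logarithms over $w$, we get
$$h(\Delta^2)\le3mH+O(m\log m)\ll mH,$$
because $H\ge L$. Liouville's inequality $\log|\Delta^2|_v\ge-h(\Delta^2)$ finishes the proof. ∎

Fix an integer $s\ge1$. Call $\zeta\in\mathbb Q^\times$ *$v$-small* if $|\zeta|_v\le e^{-h(\zeta)/s}$. Put $R=C_3s$ and $K=R^2$, where $C_3$ is a sufficiently large integer. We may assume $C_2\ge1$ and $C_3\ge6C_2+1$.

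In the next two lemmas, $a_1,\dots,a_K\in A$ are distinct and
$$h(a_i/a_1)\le H_0\quad(1\le i\le K),\qquad H_0\ge\log(32K^3).$$

**Lemma 11.** *There are no $b,b'\in B$ such that $\zeta=\zeta_{a_1b}$ and $\zeta'=\zeta_{a_1b'}$ are $v$-small at the same place $v$, with*
$$H:=h(\zeta)\ge R^7H_0,\qquad H':=h(\zeta')\ge R^7H.$$

*Proof.* Suppose there are. The implied constants below do not depend on $C_3$. Put $c_i=a_1/a_i$ and $\theta_i(X)=\phi(c_iX)$. Choose a multiple $D$ of $R^3$ with $H'\le DH\le2H'$, and put $T=RD-D/R^3$.

*Construction.* We seek $P_1,\dots,P_K\in\mathbb Z[X]$ of degree less than $D$, not all zero, such that
$$g_r(X):=\sum_ic_i^rP_i(X)\theta_i(X)$$
vanishes to order at least $T$ at $0$ for $0\le r<R$.

This is a system of $RT=KD-D/K$ linear equations in $KD$ unknowns. The $c_i$ have a common denominator at most $e^{KH_0}$. After clearing denominators, the coefficients of the system are at most $\exp(O(RDKH_0))$. Siegel's lemma, whose exponent here is at most $K^2$, gives a solution with coefficients at most
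$$\exp(O(R^7DH_0))\le\exp(O(H')).$$

*Zero estimate.* Let $J=\{i:P_i\ne0\}$. The functions $P_i\theta_i$ for $i\in J$ are linearly independent, because their finite branch points are distinct. If $|J|\le R$, inverting a Vandermonde matrix shows that each vanishes to order at least $T\ge D$ at $0$. This is impossible. So $|J|>R$, and $g_0,\dots,g_{R-1}$ are linearly independent.

The Wronskian of the $P_i\theta_i$, $i\in J$, has the form
$$Q(X)\prod_{i\in J}\theta_i(X)(1-4c_iX)^{1-|J|},$$
where $Q\ne0$ is a polynomial of degree at most $K(D+K)$. Computing it in a basis containing $g_0,\dots,g_{R-1}$ gives $\operatorname{ord}_0Q\ge R(T-K)$.

Now consider the nonzero $v$-adic analytic function
$$\Phi(X)=\sum_i\theta_i(\zeta')P_i(X)\theta_i(X)=\sum_{r\ge0}\gamma_r\zeta'^{\,r}g_r(X).$$
Let $j$ be its order of vanishing at $\zeta$. A basis containing $\Phi$ gives $\operatorname{ord}_\zeta Q\ge j-K$. Comparing with $\deg Q$, and using $D\ge R^7$, we obtain
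$$j\le D/K+3K^2\le2D/K.$$
Put $\xi=\Phi^{(j)}(\zeta)/j!$, which is nonzero.

*Height.* Leibniz's rule gives
$$\xi=\sum_i\theta_i(\zeta)\theta_i(\zeta')\sum_{l=0}^j\frac{P_i^{(j-l)}(\zeta)}{(j-l)!}\,\gamma_l\left(\frac{c_i}{1-4c_i\zeta}\right)^l.$$
Each product $\theta_i(\zeta)\theta_i(\zeta')$ is a rational multiple of $\sqrt{bb'}$, with square $(1-4c_i\zeta)(1-4c_i\zeta')$. Hence $\xi^2\in\mathbb Q^\times$. Estimating this formula at every place gives
$$h(\xi^2)\ll H'+DH+jK(H+H_0)+KH_0\ll H'.$$

*Size at $v$.* Let $f_{rt}$ be the coefficient of $X^t$ in $\gamma_rg_r$. Then
$$\xi=\sum_{r\ge0,\ t\ge j}f_{rt}\binom tj\zeta'^{\,r}\zeta^{t-j},\qquad|f_{rt}|_v\le e^{O(H')}(4e^{H_0})^{r+t}.$$
We have $\binom tj\le2^t$, $\log(8e^{H_0})\le H/(2s)$ and $jH_0\ll H'$. So the term indexed by $(r,t)$ has size at most
$$\exp\Big(O(H')-\frac{rH'+(t-j)H}{2s}\Big).$$
It vanishes unless $r\ge R$ or $t\ge T$, and $T-j\ge RD/2$. Summing the geometric series gives
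$$\log|\xi|_v\le O(H')-\frac{RH'}{4s}=O(H')-\frac{C_3H'}4.$$
For large $C_3$ this contradicts Liouville's inequality. ∎

**Lemma 12.** *For each place $v$, there are $O(s\log2s)$ elements $b\in B$ for which $\zeta_{a_1b}$ is $v$-small and has height at least $2sH_0$.*

*Proof.* Consider those $b$ for which this height lies in $[H,2H]$, where $H\ge2sH_0$. For all $i$ they satisfy
$$h(\zeta_{a_ib})\le3H,\qquad|\zeta_{a_ib}|_v\le e^{-H/(2s)}.$$
Lemma 10, applied with $m=\lfloor6C_2s\rfloor+1\le K$, shows that there are at most $6C_2s$ of them.

By Lemma 11, all the heights exceeding $R^7H_0$ lie within a factor $R^7$ of each other. So $O(\log R)$ intervals $[H,2H]$ cover all the heights in question. ∎

## 6. Proofs of Theorems 1–3

**Proposition 13.** *Let $(A,B)$ have property $BD_2(n)$. Let $S$ be a set of at most $s$ places, and let $H_*\ge C_4s^2$, with $C_4$ sufficiently large. Suppose that every $\zeta_{ab}$ of height at least $H_*/2$ is $v$-small for some $v\in S$. Then*
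$$\min(|A|,|B|)\ll s^4+s^2H_*/\log H_*.$$

*Proof.* We may assume that $|A|=|B|=m$ exceeds a large multiple of $s^4$. Let $H_1$ be the least number such that $A$ or $B$ contains $K$ distinct elements whose ratios to the first have height at most $H_1$. By symmetry, suppose these are $a_1,\dots,a_K\in A$. Put $H_0=\max(H_1,H_*)$.

By Lemma 12, all but $O(s^2\log2s)$ elements $b$ satisfy $h(\zeta_{a_1b})\le2sH_0$. The ratios of these elements have height at most $4sH_0$. Choose $b_1,\dots,b_K$ among them and apply Lemma 12 with $A$ and $B$ interchanged. All but $O(s^2\log2s)$ elements $a$ then satisfy $h(\zeta_{ab_1})\le8s^2H_0$. We obtain subsets $A',B'$ of equal size $m'\ge m/2$ with
$$h(\zeta_{ab})\le12s^2H_0\qquad(a\in A',\ b\in B').$$

Suppose first that $H_0=H_*$. Since $ab+n=ab(1-4\zeta_{ab})$, the cross-ratios of $(ab+n)$ on $A'\times B'$ have height $O(s^2H_*)$. Theorem 4 gives the result.

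Suppose instead that $H_0=H_1$. By minimality of $H_1$, for each $a$ there are fewer than $K$ elements $b$ with $h(\zeta_{ab})<H_0/2$. So at least half of the pairs in $A'\times B'$ have $h(\zeta_{ab})\ge H_0/2$. For some $v\in S$, at least $m'^2/(2s)$ pairs therefore satisfy
$$|\zeta_{ab}|_v\le e^{-L},\qquad L=H_0/(2s).$$

Order $A'$ and $B'$ by decreasing $v$-adic absolute value. These pairs then form a Young diagram. If its largest square has side $d$, the diagram has at most $2dm'$ cells. Hence $d\ge m'/(4s)$.

Put $m_1=\lfloor24C_2s^3\rfloor+1$. For large $C_4$ we have $L\ge C_4s/2\ge\log(32m_1^3)$. Lemma 10 excludes a square of side $m_1$. Thus $d<m_1$, and $m\ll s^4$. ∎

**Proof of Theorem 2.** We have $h(\zeta_{ab})=\sum_v\log^+(1/|\zeta_{ab}|_v)$. Only $\infty$ and the primes dividing $n$ can contribute. Apply Proposition 13 to this set of places, with $s=1+\omega(n)$ and $H_*=C_4s^2$. ∎

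**Proof of Theorem 1.** For even $k$ we may take $k=2$. The finite places contribute at most $\log|n|$ to the sum above. So Proposition 13 applies with $S=\{\infty\}$, $s=2$ and $H_*=4C_4+4\log|n|$.

For odd $k$ we use a result of Yip [Y2, Proposition 4.3], also stated in [CY, §4]: if $k\ge3$ and $\min(|A|,|B|)\ge9$, then each of $A,B$ has at most six elements that are at least $2|n|^{17}$. Remove these elements and apply Theorem 4 with $H\ll\log N$. ∎

**Proof of Theorem 3.** Put $m=\lceil6u\rceil+2$. If $p\le2m$, then $p\ll\log N$, so $u\gg\log N/\log\log N$. In this case Theorem 1 gives $M_2(n)\ll u$.

Suppose $p>2m$, and consider a set with property $D_2(n)$. At most $21$ of its elements exceed $|n|^3$, by Dujella [D1]. At most one element satisfies $v_p(a)>v_p(n)/2$, since two such elements would make $v_p(ab+n)$ odd.

Suppose at least $2m$ elements remain after removing these. Choose disjoint $m$-element subsets $A,B$. Then $|\zeta_{ab}|_p\le1/p$ throughout, and $\gamma_0,\dots,\gamma_{m-1}$ are $p$-adic units. The term $\mu=\varnothing$ strictly dominates in (14), so
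$$0<|\Delta|_p\le p^{-m(m-1)/2}.$$
By (15), $\det(\pm x_{ab})^2$ is a nonzero multiple of $p^{m(m-1)}$. Since $|x_{ab}|\le|n|^3$, Hadamard's inequality bounds it by $m^m|n|^{6m}$. Hence
$$p^{m-1}\le m|n|^6<p^{6u+1},$$
contrary to the choice of $m$. Therefore $M_2(n)\le(2m-1)+22=2\lceil6u\rceil+25$.

For assertion 1, take $u=1$ when $p\ge17$. For smaller $p$, use Dujella's bound $M_2(n)\le31$ for $|n|\le400$ [D2].

For assertion 2, take $p$ to be the largest prime factor of $n$. Then $u\le\omega(n)$.

For assertion 3, write $|n|=d^2r$ with $r$ squarefree. There are $O(X^{3/4})$ values of $n$ with $r\le\sqrt X$, and by Theorem 1 they contribute $O(X)$. For the others put $Y=X/d^2>\sqrt X$. Then $M_2(n)\ll\log Y/\log P(r)$, where $P(r)$ is the largest prime factor of $r$.

For $t\ge1$, the number of integers $2\le r\le Y$ with $P(r)\le Y^{1/t}$ is $O(Ye^{-t/2})$ [Te, Chapter III.5]. Hence
$$\sum_{2\le r\le Y}\frac{\log Y}{\log P(r)}\ll Y.$$
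Summing over $d$ gives $O(X)$. ∎

## 7. A remark on the order of magnitude

The order $H/\log H$ does occur in positive characteristic. Let $q$ be a large odd prime power, and choose $\eta\in\mathbb F_{q^2}^\times$ with $\eta^q=-\eta$. For $a,b\in\mathbb F_q\setminus\{\pm1\}$, direct expansion gives
$$\big(ab+\eta+T(a+\eta b)\big)^{q+1}=(a^2-\eta^2)(b+T)(b+T^q)+\eta\big((T-T^q)a+\eta(1-T^{q+1})\big)(b^2-1).$$
This is a nondegenerate rank-two matrix of squares in $\mathbb F_{q^2}[T]$. Its size is $q-2$, and its cross-ratios have height $O(q\log q)$ in the normalization $|T|=q^2$. This suggests that improving Theorem 4 will need an input specific to characteristic zero.
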